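# A short construction of non-spherical bodies that float in every position

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $\mathcal C(K)$ for the centroid of a convex body $K\subset\mathbb R^d$. We say that $K$ *floats in equilibrium in every orientation at the level* $\frac12\operatorname{vol}K$ if the following holds for every unit vector $\xi$: when $K^-=K\cap\{X\cdot\xi\le a\}$ has half the volume of $K$, the vector $\mathcal C(K)-\mathcal C(K^-)$ is parallel to $\xi$. By Archimedes' law, this is the equilibrium condition for a solid of density $\frac12$.

**Known results.** Ulam's Problem 19 in the Scottish Book asks whether a homogeneous solid that floats in every position must be a ball. For density $\frac12$, Auerbach [1] found planar counterexamples, while Schneider [7] and Falconer [3] showed that there is no centrally symmetric counterexample in $\mathbb R^3$. Ryabogin [6] answered the question by proving the first sentence of the following theorem.

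**Theorem.** *For every $d\ge3$ there is a strictly convex body of revolution $K\subset\mathbb R^d$ that is not centrally symmetric and floats in equilibrium in every orientation at the level $\frac12\operatorname{vol}K$. Moreover, $\partial K$ can be taken real-analytic.*

Ryabogin's proof is the only one I know, although I have not been able to search the recent literature. It uses the machinery of Nazarov, Ryabogin and Zvavitch [5], builds the boundary in pieces, and differentiates the equations about $d/2$ times to obtain a system of four integral equations. Even dimensions then require a moment argument. Odd dimensions require Abel inversion and inversion of the spherical Radon transform.

**What is new.** We obtain the whole body, in every dimension, from one application of the implicit function theorem, with a derivative that is diagonal on monomials. There is no gluing, no distinction by the parity of $d$, and no use of the theory of singular integral equations or Radon transforms. These are replaced by the polynomial identity (5) and the elementary inequality (7). Analyticity is a by-product. The bodies of [6] are not analytic, since their boundaries contain a spherical belt.

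**What is borrowed.** The idea of prescribing the water planes, and labelling boundary points by the water line through them, comes from [5, 6]. Lemma 1 is a version of the classical moment-of-inertia criterion going back to Dupin (see [4, 6]), and we prove it directly. Apart from calculus and basic facts about power series, we use only the following result.

**Implicit function theorem** [2, §10.2]. *Let $A,Y$ be Banach spaces, and let $\Phi$ be a $C^1$ map from a neighbourhood of $(0,p_0)\in\mathbb R\times A$ to $Y$. If $D_p\Phi(0,p_0):A\to Y$ is an isomorphism, then for all small $|\varepsilon|$ there is $p_\varepsilon$ with $\Phi(\varepsilon,p_\varepsilon)=\Phi(0,p_0)$, and $p_\varepsilon\to p_0$ as $\varepsilon\to0$.*

## 2. The water planes

Write points as $X=(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$. For real $\varepsilon$ and $\theta$, put
$$
\xi(\theta)=(\cos\theta,\sin\theta,0),\qquad h(\theta)=\varepsilon\sin^2\theta\cos\theta,
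$$
$$
H_\theta=\{X: X\cdot\xi(\theta)=h(\theta)\},\qquad v_\theta(X)=h'(\theta)-X\cdot\xi'(\theta).
$$
Thus $v_\theta$ is the normal velocity of the moving hyperplane $H_\theta$.

**Lemma 1.** *Let $\varepsilon\ne0$, and let $K$ be a convex body of revolution about the $x$-axis whose interior meets every $H_\theta$. Suppose that, for some constant $I$,*
$$
\int_{K\cap H_\theta}v_\theta=0,\qquad \int_{K\cap H_\theta}v_\theta^2=I\qquad\text{whenever }\sin\theta\neq0. \tag{1}
$$
*Then $K$ floats in equilibrium in every orientation at the level $\frac12\operatorname{vol}K$, and $K$ is not centrally symmetric.*

*Proof.* Let $K_\theta=K\cap\{X\cdot\xi(\theta)\le h(\theta)\}$. For continuous $g$ and all $\theta$ we have the usual moving-boundary formula
$$
\frac{d}{d\theta}\int_{K_\theta}g=\int_{K\cap H_\theta}g\,v_\theta. \tag{2}
$$
To verify it, write $X=Y+a\,\xi(\theta)$ with $Y\in H_\theta$. For small $\delta$, the half-space defining $K_{\theta+\delta}$ is
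$$
a\le a_\delta(Y):=\frac{h(\theta+\delta)-Y\cdot\xi(\theta+\delta)}{\cos\delta}=\delta\, v_\theta(Y)+O(\delta^2),
$$
with the error uniform for bounded $Y$. The difference quotient in (2) is therefore
$$
\int_{H_\theta}\frac1\delta\int_0^{a_\delta(Y)}(g\mathbf 1_K)\big(Y+a\,\xi(\theta)\big)\,da\,dY .
$$
Since $H_\theta$ meets the interior of $K$, the set $H_\theta\cap\partial K$ is null in $H_\theta$. Dominated convergence gives (2).

Now let $V(\theta)=\operatorname{vol}K_\theta$ and $M(\theta)=\int_{K_\theta}X\,dX$. On $H_\theta$ we have
$$
X=h\xi+h'\xi'-v_\theta(X)\,\xi'+(0,0,z),
$$
and $\int_{K\cap H_\theta}z\,v_\theta=0$ by the symmetry $z\mapsto-z$. So (1) and (2) give $V'=0$ and $M'=-I\xi'$ whenever $\sin\theta\ne0$. By continuity, $V$ is constant and $M(\theta)=M_0-I\xi(\theta)$ for all $\theta$, with a constant vector $M_0$.

Both $\xi$ and $h$ change sign under $\theta\mapsto\theta+\pi$, so $K_\theta$ and $K_{\theta+\pi}$ are the two parts into which $H_\theta$ cuts $K$. Hence $2V=\operatorname{vol}K$ and $2M_0=\int_KX\,dX$, and consequently
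$$
\mathcal C(K_\theta)=\mathcal C(K)-\frac IV\,\xi(\theta).
$$
This is equilibrium in the direction $\xi(\theta)$. Every direction is obtained from some $\xi(\theta)$ by a rotation about the $x$-axis, so $K$ floats in equilibrium in every orientation.

A centre of symmetry would lie on every hyperplane that bisects the volume of $K$. But $H_0$, $H_{\pi/2}$ and $H_{\pi/4}$ have equations $x=0$, $y=0$ and $x+y=\varepsilon/2$, so they have no common point. ∎

## 3. The bodies and their sections

Let $r$ be a real-analytic function on $J=[-\frac32,\frac32]$, and put
$$
\varphi(t)=t\,r(t)+\varepsilon t^2 .
$$
Let $K(\varepsilon,r)$ be the body whose boundary is obtained by rotating the curve
$$
(x,y)=\Big(\varphi(t),\ r(t)\sqrt{1-t^2}\Big),\qquad -1\le t\le1,
$$
about the $x$-axis. Then $K(0,1)$ is the unit ball. The parametrization is chosen so that, whatever $r$ is, the point with parameter $t$ lies on a water plane $H_\theta$ with $\sin^2\theta=t^2$.

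Put $\nu=(d-2)/2$, let $\kappa$ be the volume of the unit ball in $\mathbb R^{d-2}$, and define
$$
\begin{aligned}
q(s,t)&=r(t)^2+\varepsilon(1-s^2)\big(2t\,r(t)-\varepsilon(s^2-t^2)\big),\\
N_i(s,t)&=\big(\varphi(t)+\varepsilon(s^2-2s^4)\big)^i\,q(s,t)^\nu\,\varphi'(t),\qquad i=1,2.
\end{aligned} \tag{3}
$$
For a continuous function $N(s,t)$ on $[-1,1]^2$, let
$$
(TN)(s)=\int_{-1}^1N(s,su)\,(1-u^2)^\nu\,du .
$$

**Lemma 2.** *If $|\varepsilon|$ and $\|r-1\|_{C^2(J)}$ are small enough, then $K=K(\varepsilon,r)$ is a strictly convex body with real-analytic boundary, and its interior meets every $H_\theta$. Moreover, for $s=\sin\theta\ne0$,*
$$
\int_{K\cap H_\theta}v_\theta^{\,i}=\kappa\,s^{-i}\,(TN_i)(s),\qquad i=1,2. \tag{4}
$$

*Proof.* By the smallness assumption, $r>0$ and $\varphi'>0$ on $J$, and $q>0$ on $[-1,1]\times J$. Define a real-analytic function $F$ on $\varphi(J)$ by
$$
F(\varphi(t))=(1-t^2)\,r(t)^2 .
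$$
By the chain rule, $F''$ is uniformly close to $-2$. So $G(X)=y^2+|z|^2-F(x)$ has positive definite Hessian on the slab $\{x\in\varphi(J)\}$. It is negative at the origin and positive on the boundary of the slab. Hence $K=\{G\le0\}$ is a strictly convex body with real-analytic boundary. For small $|\varepsilon|$, its interior contains the point $(\varepsilon\sin^2\theta,0,0)$ of $H_\theta$.

Let $s=\sin\theta\neq0$. Then $H_\theta$ is the graph $y=-(x-\varepsilon s^2)\cos\theta/s$, with volume element $dx\,dz/|s|$. On this graph,
$$
v_\theta=\varepsilon(2s-3s^3)+xs-y\cos\theta=\frac{x+\varepsilon(s^2-2s^4)}{s}.
$$
A point of $H_\theta$ with $x=\varphi(t)$ lies in $K$ exactly when $|z|^2\le F(x)-y^2$. Expanding the square gives
$$
F(x)-y^2=(1-t^2)r^2-\frac{1-s^2}{s^2}\big(tr-\varepsilon(s^2-t^2)\big)^2=\Big(1-\frac{t^2}{s^2}\Big)\,q(s,t). \tag{5}
$$
So the section corresponds to $|t|\le|s|$, and for each such $t$ the variable $z$ ranges over a ball of volume $\kappa(1-t^2/s^2)^\nu q^\nu$. Therefore
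$$
\int_{K\cap H_\theta}v_\theta^{\,i}=\kappa\,s^{-i}\int_{-|s|}^{|s|}N_i(s,t)\Big(1-\frac{t^2}{s^2}\Big)^\nu\frac{dt}{|s|}.
$$
Substituting $t=su$ gives (4). ∎

Let $m_k=\int_{-1}^1u^k(1-u^2)^\nu\,du$. By (4), the conditions (1) hold with $I=\kappa m_2$ as soon as
$$
(TN_1)(s)=0,\qquad (TN_2)(s)=m_2s^2\qquad(|s|\le1). \tag{6}
$$

## 4. Solving the equations

**Lemma 3.** *For all small $|\varepsilon|$, the equations (6) have a real-analytic solution $r=r_\varepsilon$ on $J$, and $r_\varepsilon\to1$ in $C^2(J)$ as $\varepsilon\to0$.*

*Proof.* **Step 1: the spaces.** Let $B$ be the space of real power series
$$
N=\sum_{j,k\ge0}a_{jk}\,s^{2j}t^k\qquad\text{with}\qquad \|N\|=\sum_{j,k\ge0}|a_{jk}|\,(2d)^{2j}\,2^k<\infty .
$$
It is a commutative Banach algebra, and $|N(s,t)|\le\|N\|$ for $|s|\le 2d$, $|t|\le2$. Let $A\subset B$ be the closed subspace of series in $t$ alone, and let $E\subset A$ be the closed span of $t^2,t^4,t^6,\dots$. Elements of $A$ are analytic for $|t|<2$, and convergence in $A$ implies convergence in $C^2(J)$.

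**Step 2: eliminating $s$.** We have $T(s^{2j}t^k)=m_ks^{2j+k}$. For odd $k$, $m_k=0$. For even $k$, $m_k>0$, and integrating the derivative of $u^{k+1}(1-u^2)^{\nu+1}$ over $[-1,1]$ gives
$$
\frac{m_k}{m_{k+2}}=\frac{k+d+1}{k+1}\le d+1\le d^2 . \tag{7}
$$
Define
$$
P(s^{2j}t^k)=\begin{cases}\dfrac{m_k}{m_{k+2j}}\;t^{k+2j},&k\text{ even},\\[2mm] 0,&k\text{ odd}.\end{cases}
$$
By (7),
$$
\|P(s^{2j}t^k)\|\le d^{2j}\,2^{k+2j}=\|s^{2j}t^k\|,
$$
so $P$ extends to a bounded linear map $B\to A$. It sends series without constant term into $E$, and on $A$ it simply takes the even part. Moreover $TP=T$, because both sides are bounded linear maps $B\to C[-1,1]$ that agree on monomials. Thus, for $N_1,N_2\in B$, the equations (6) follow from
$$
(PN_1,\,PN_2)=(0,\,t^2). \tag{8}
$$

**Step 3: the implicit function theorem.** We take $p=(tr)'$ as the unknown. That is, for $p=\sum p_kt^k\in A$ we set
$$
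r=\sum_{k\ge0}\frac{p_k}{k+1}\,t^k,\qquad\text{so that}\qquad \varphi'=p+2\varepsilon t .
$$
The map $p\mapsto r$ is bounded and linear on $A$. Hence $\varphi$, $\varphi'$ and $q$ are continuous polynomial functions of $(\varepsilon,p)\in\mathbb R\times A$ with values in $B$, and $q=1$ at $(\varepsilon,p)=(0,1)$.

On the ball $\|q-1\|<1$, the binomial series $q^\nu=\sum_n\binom\nu n(q-1)^n$ defines a smooth map into $B$ that agrees pointwise with the usual power. So $N_1$ and $N_2$ are smooth $B$-valued functions of $(\varepsilon,p)$ near $(0,1)$. They have no constant term, because the first factor in their definition (3) vanishes at $s=t=0$. Therefore
$$
\Phi(\varepsilon,p)=(PN_1,\,PN_2)
$$
is a smooth map from a neighbourhood of $(0,1)$ in $\mathbb R\times A$ to $E\times E$.

For $\varepsilon=0$, formula (3) reduces to $N_i=t^i\,r^{d-2+i}\,p\in A$. In particular $\Phi(0,1)=(0,t^2)$. The derivative of $t^ir^{d-2+i}p$ at $p=1$ in the direction $t^k$ is $\big(1+\frac{d-2+i}{k+1}\big)t^{k+i}$. Taking even parts, we get
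$$
D_p\Phi(0,1)\,t^k=\begin{cases}\Big(1+\dfrac{d-1}{k+1}\Big)\,(t^{k+1},\,0),&k=1,3,5,\dots,\\[3mm] \Big(1+\dfrac{d}{k+1}\Big)\,(0,\,t^{k+2}),&k=0,2,4,\dots.\end{cases}
$$
The space $A$ is an $\ell^1$ space with unit basis vectors $(t/2)^k$, $k\ge0$. With the sum norm, $E\times E$ is an $\ell^1$ space with unit basis vectors $((t/2)^{2n},0)$ and $(0,(t/2)^{2n})$, $n\ge1$. The derivative maps the first basis bijectively onto the second, up to scalar factors lying between $2$ and $4(d+1)$. It is therefore an isomorphism.

The implicit function theorem now gives solutions $p_\varepsilon$ of (8) with $p_\varepsilon\to1$ in $A$. The corresponding functions $r_\varepsilon\in A$ satisfy (6) and tend to $1$ in $A$, hence in $C^2(J)$. ∎

## 5. Proof of the theorem

Take $\varepsilon\ne0$ small, let $r_\varepsilon$ be given by Lemma 3, and let $K=K(\varepsilon,r_\varepsilon)$. By Lemma 2, $K$ is a strictly convex body of revolution with real-analytic boundary, and its interior meets every $H_\theta$. By (4) and (6), it satisfies (1). By Lemma 1, it floats in equilibrium in every orientation at the level $\frac12\operatorname{vol}K$ and is not centrally symmetric. ∎

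For $d=3$, this is a convex solid of density $\frac12$ that floats in every position and is not a ball. So the answer to Ulam's Problem 19 is negative.

## References

1. H. Auerbach, *Sur un problème de M. Ulam concernant l'équilibre des corps flottants*, Studia Math. 7 (1938).
2. J. Dieudonné, *Foundations of Modern Analysis*, Academic Press, 1960.
3. K. J. Falconer, *Applications of a result on spherical integration to the theory of convex sets*, Amer. Math. Monthly 90 (1983).
4. D. Florentin, C. Schütt, E. Werner and N. Zhang, *Convex floating bodies of equilibrium*, Proc. Amer. Math. Soc. 150 (2022).
5. F. Nazarov, D. Ryabogin and A. Zvavitch, *An asymmetric convex body with maximal sections of constant volume*, J. Amer. Math. Soc. 27 (2014).
6. D. Ryabogin, *A negative answer to Ulam's Problem 19 from the Scottish Book*, Ann. of Math. 195 (2022); arXiv:2102.01787.
7. R. Schneider, *Functional equations connected with rotations and their geometric applications*, Enseign. Math. 16 (1970).
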